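\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Quantitative Sturm Oscillation by\\ Descent of the Rayleigh Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $0 \neq f \in H^1(0,\pi)$ changes sign at most $d-1$ times, then
$$ \max_{1 \leq n \leq d} \left| \langle f, \sin(nx) \rangle \right| \geq e^{-\kappa^2} \|f\|_{L^2} \qquad \mbox{with} \quad \kappa = \frac{c \|f'\|_{L^2}}{\|f\|_{L^2}}$$
and a universal constant $c$. A bound of the same order holds for regular Sturm-Liouville problems. This recovers and improves a theorem of Steinerberger, whose bound is $\kappa^{-\kappa^2 \log \kappa}$. Our main point is the short proof. As long as the first $d$ coefficients are small, a suitable resolvent lowers the Rayleigh quotient by a fixed amount, keeps half of the norm and creates no sign changes.
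\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Let $p,q,w$ be smooth on $[a,b]$ with $p,w>0$ and $q \geq 0$. We consider the operator
$$ Ly = \frac{-(py')' + qy}{w}, \qquad p(a)y'(a) = \alpha y(a), \qquad p(b)y'(b) = -\beta y(b),$$
where $\alpha, \beta \in [0,\infty]$ and the value $\infty$ stands for a Dirichlet condition. All functions are real, and $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ refer to $L^2(w\,dx)$. The eigenvalues $0 \leq \lambda_1 < \lambda_2 < \dots$ tend to infinity, the eigenfunctions $\phi_n$ form an orthonormal basis, and $\phi_n$ has exactly $n-1$ roots in $(a,b)$, all simple (see \cite[Chapter 5]{teschl}). In 1836, Sturm \cite{sturm} extended this count to sums of eigenfunctions. B\'erard \& Helffer \cite{berard} give a modern account.

\begin{quote}
\textbf{Sturm Oscillation Theorem.} A nonzero linear combination of $\phi_m, \dots, \phi_n$ changes sign at least $m-1$ times and has at most $n-1$ roots in $(a,b)$.
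\end{quote}

Here, a continuous function \textit{changes sign at least $j$ times} if it takes nonzero values of alternating sign at some points $x_0 < \dots < x_j$ of $[a,b]$. A function with at most $d-1$ roots in $(a,b)$ has at most $d-1$ sign changes, so all results below apply to it.

\subsection{Our result.}
By Sturm's theorem, a nonzero sum of eigenfunctions with at most $d-1$ sign changes must involve one of $\phi_1, \dots, \phi_d$. Steinerberger \cite{stein} proved a quantitative form of this for general functions $f$, in terms of $\|f'\|/\|f\|$. His proof mollifies $f$, truncates its expansion, splits it into three frequency ranges and applies a high power of $L^{-1}$. A combinatorial lemma selects a power for which one term dominates the middle range, and the three ranges are then compared.

We replace these steps by one inequality for one application of a resolvent: either one of the first $d$ coefficients is at least half of the norm, or the Rayleigh quotient drops by a fixed $\delta>0$. Since the quotient is nonnegative, the first alternative must soon occur. The proof uses only textbook facts about Sturm-Liouville problems, and it gives a better bound.

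\subsection{Organization.}
The theorems are stated and compared with earlier work in \S 2. The descent is carried out in \S 3. In \S 4 we find a starting point for it and deduce both theorems.

\section{Main Results}

\subsection{Trigonometric Functions.}
We begin with $L = -d^2/dx^2$ on $(0,\pi)$ with Dirichlet conditions. Throughout the paper, $f$ itself need not satisfy any boundary condition.

\begin{theorem}
There is a universal $c>0$ such that every nonzero $f \in H^1(0,\pi)$ with at most $d-1$ sign changes satisfies
$$ \max_{1 \leq n \leq d} \left| \langle f, \sin(nx) \rangle \right| \geq \max\left\{ e^{-\kappa^2}, \kappa^{-\kappa^2 \log \kappa} \right\} \|f\| \qquad \mbox{with} \quad \kappa = c \frac{\|f'\|}{\|f\|}.$$
\end{theorem}

The second expression, read as $1$ when $\kappa = 0$, is the bound of \cite[Theorem 1]{stein} for the sum of these $d$ terms. The first expression is larger as soon as $\kappa > e$.

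\subsection{The general case.}
A \textit{nodal domain} of $v \in C[a,b]$ is a connected component of $\{x \in [a,b]: v(x) \neq 0\}$. A \textit{peak} is a point at which $|v|$ attains its maximum over a nodal domain. As in \cite{stein}, let $h(n)$ be the smallest value of $|\phi_k|$ at a peak of $\phi_k$, over all $k \leq n$. (For Dirichlet and Neumann conditions, \cite{stein} uses all critical points in place of peaks. Everything below holds for either convention.) We set
$$ \gamma = \inf_{n} \left( \sqrt{\lambda_{n+1}} - \sqrt{\lambda_n} \right), \qquad B = \sup_n \|\phi_n\|_{\infty}, \qquad h = \inf_n h(n), \qquad \delta = \left( \frac{\gamma h}{16 B} \right)^2.$$
These numbers are always positive and finite (Lemma \ref{lem:const}), and $h \leq B$. In the setting of Theorem 1, we have $\gamma = 1$, $h = B = \sqrt{2/\pi}$ and $\delta = 1/256$.

\begin{theorem}
There is $c>0$, depending only on $a,b,p,q,w$, such that every nonzero $f \in H^1(a,b)$ with at most $d-1$ sign changes satisfies
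$$ \max_{1 \leq n \leq d} \left| \langle f, \phi_n \rangle \right| \geq g(\kappa) \|f\| \qquad \mbox{with} \quad \kappa = c \frac{\|f'\|}{\|f\|} \quad \mbox{and} \quad g(\kappa) = \frac{h}{4B}\, 2^{-\kappa^2/\delta}.$$
\end{theorem}

The function $g$ is built explicitly from the sequences $\lambda_n$, $\|\phi_n\|_{\infty}$ and $h(n)$ alone, so this contains the main result \cite[Theorem 2]{stein}.

\begin{quote}
\textbf{Remarks.}
\begin{enumerate}
\item If $f$ has a root in $[a,b]$, then $\|f'\|/\|f\|$ is bounded from below. After enlarging $c$, depending on the problem, we then have $\kappa \geq e$ and may replace $g(\kappa)$ by $e^{-\kappa^2} \geq \kappa^{-\kappa^2 \log \kappa}$. This applies, for instance, to the Airy example in \cite[\S 2.2]{stein}.
\item For functions without a root, some prefactor is needed. If $f \equiv 1$ and $d=1$, then $\kappa = 0$, while $|\langle f, \phi_1 \rangle| < \|f\|$ unless $\phi_1$ is constant.
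\end{enumerate}
\end{quote}

\subsection{Related results.}
The idea of smoothing a function until a single eigenfunction dictates its signs goes back to Sturm. Katriel \cite{katriel} explains it in the periodic case. Lemma \ref{lem:sturm} and its proof are also essentially Sturm's (compare \cite[Proposition 2.11]{berard}). From Steinerberger \cite{stein} we take the quantity $h(n)$ and the insight that the dominant eigenfunction need not be the lowest one present.

It is classical that inverse iteration decreases the Rayleigh quotient and that a vector with a small residual is close to an eigenvector, see Parlett \cite{parlett}. A parabolic counterpart is the convergence of the Dirichlet quotient to an eigenvalue, as in Foias \& Saut \cite{foias}. What we add is the uniform decrease in Lemma \ref{lem:descent} and its use for this problem.

More is known for trigonometric functions. Other quantitative versions of Sturm's theorem on the circle are due to Kozlovski \cite[\S 4]{kozlovski}, Steinerberger \cite{stein2} and Jiang \cite{jiang}. Goodman \& Robertson \cite{goodman}, studying typically real functions of order $d$, bound all sine coefficients of an odd, periodic, real-analytic function with $d-1$ sign changes in $(0,\pi)$ by the first $d$ of them. Their estimate points to an exponent that is linear in $\kappa$, and we do not claim that $\kappa^2$ is optimal. These four papers do not treat general Sturm-Liouville problems.

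\section{A Descent Lemma}

Fix $d \geq 1$. For a nonzero $u \in C[a,b]$, we write
$$ \hat u_n = \langle u, \phi_n \rangle, \qquad m(u) = \max_{n \leq d} |\hat u_n|, \qquad N(u) = \frac{1}{\|u\|^2} \sum_{n} \lambda_n \hat u_n^2,$$
so that $N(u) \in [0,\infty]$ is the Rayleigh quotient. For $\sigma > 0$, let $v = T_\sigma u \in C^2[a,b]$ be the solution of $v + \sigma^{-1} Lv = u$ that satisfies the boundary conditions. Then
$$ \hat v_n = \frac{\sigma}{\sigma + \lambda_n}\, \hat u_n \qquad \mbox{and hence} \qquad m(v) \leq m(u), \quad \|v\| \leq \|u\|.$$

\begin{lemma}[Sturm] \label{lem:sturm}
The function $v = T_\sigma u$ has no more sign changes than $u$.
\end{lemma}

\begin{proof}
Let $x$ be a peak of $v$, say with $v(x)>0$. Then $v'(x) = 0$. This is clear in the interior. If $x = a$, then $\alpha < \infty$ and $0 \geq p(a)v'(a) = \alpha v(a) \geq 0$, and the case $x = b$ is symmetric. Taylor's formula now gives $v''(x) \leq 0$. Thus $Lv(x) \geq 0$ and $u(x) \geq v(x) > 0$. So every nodal domain of $v$ contains a point where $u$ has the sign of $v$, and each alternating sequence for $v$ yields one for $u$.
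\end{proof}

\begin{lemma}[Descent] \label{lem:descent}
Suppose that $u \in C[a,b]$ has at most $d-1$ sign changes, that $m(u) < \|u\|/2$ and that $\sigma = N(u)$ is finite. Then $\sigma>0$, and $v = T_\sigma u$ satisfies
$$ \|v\| \geq \|u\|/2 \qquad \mbox{and} \qquad N(v) \leq N(u) - \delta.$$
\end{lemma}

\begin{proof}
Normalize $\|u\| = 1$. We have $\sigma>0$ because $u$ is not a multiple of $\phi_1$. The weights $\hat u_n^2$ sum to $1$, and $\sigma$ is the weighted mean of the $\lambda_n$. Jensen's inequality for the convex function $\lambda \mapsto \sigma^2/(\sigma+\lambda)^2$ gives $\|v\|^2 \geq 1/4$. Moreover, since $\sum_n (\sigma - \lambda_n) \hat u_n^2 = 0$,
\begin{align*}
(\sigma - N(v)) \|v\|^2 &= \sum_n (\sigma - \lambda_n) \left( \frac{\sigma^2}{(\sigma+\lambda_n)^2} - \frac14 \right) \hat u_n^2 \\
&= \frac14 \sum_n \frac{(\sigma - \lambda_n)^2}{\sigma + \lambda_n} \cdot \frac{3\sigma + \lambda_n}{\sigma + \lambda_n}\, \hat u_n^2 \geq \frac{V}{4}, \qquad \mbox{where} \quad V = \sum_n \left( \sqrt{\lambda_n} - \sqrt{\sigma} \right)^2 \hat u_n^2.
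\end{align*}
As $\|v\| \leq 1$, it suffices to show that $V \geq 4\delta$.

Suppose that $V < 4\delta$, and choose $k$ so that $\sqrt{\lambda_k}$ is closest to $\sqrt{\sigma}$. For all $n$,
$$ \gamma |n-k| \leq \left| \sqrt{\lambda_n} - \sqrt{\lambda_k} \right| \leq 2 \left| \sqrt{\lambda_n} - \sqrt{\sigma} \right|,$$
so the Cauchy-Schwarz inequality gives
$$ \sum_{n \neq k} |\hat u_n| \leq \frac{2\sqrt{V}}{\gamma} \Bigg( \sum_{n \neq k} \frac{1}{(n-k)^2} \Bigg)^{1/2} \leq \frac{4\sqrt{V}}{\gamma} < \frac{h}{2B} \leq \frac12.$$
Since $\sum_n |\hat u_n| \geq \|u\| = 1$, we get $|\hat u_k| > 1/2$. The expansion of $u$ converges uniformly, and
$$ \|u - \hat u_k \phi_k\|_{\infty} \leq B \sum_{n \neq k} |\hat u_n| < \frac h2 < h |\hat u_k|.$$
Hence $u$ has the sign of $\hat u_k \phi_k$ at every peak of $\phi_k$, and so it changes sign at least $k-1$ times. This forces $k \leq d$ and $m(u) \geq |\hat u_k| > 1/2$, a contradiction.
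\end{proof}

Now let $0 \neq u \in C[a,b]$ have at most $d-1$ sign changes and $N(u) < \infty$. Starting from $u$, we apply Lemma \ref{lem:descent} as long as possible. By Lemma \ref{lem:sturm}, the bound on the sign changes persists. Since $N \geq 0$, the process stops after $j \leq N(u)/\delta$ steps, at a function $u^*$ with $m(u^*) \geq \|u^*\|/2 \geq 2^{-j-1}\|u\|$. No step increases $m$, and therefore
\begin{equation} \label{eq:main}
m(u) \geq \tfrac12 \, 2^{-N(u)/\delta} \|u\|.
\end{equation}

\section{Proof of Theorem 2}

We cannot always take $u = f$ in \eqref{eq:main}, because $N(f) = \infty$ when $f$ violates a Dirichlet condition. One more application of the resolvent will take care of this. We first record the facts about $\gamma$, $B$ and $h$. They are evident for sines and classical in general, and we include a proof for completeness. Implicit constants do not depend on $n$, $d$ or $f$.

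\begin{lemma} \label{lem:const}
We have $\gamma > 0$, $h>0$, $B < \infty$ and $h^2 \int_a^b w\,dx \leq 2$.
\end{lemma}

\begin{proof}
For $n \geq 2$, consider the usual energy $E_n$. The differential equation gives its derivative:
$$ E_n = \phi_n^2 + \frac{(p\phi_n')^2}{\lambda_n pw}, \qquad E_n' = \frac{2q\phi_n \phi_n'}{\lambda_n w} - \frac{(pw)'}{pw} \cdot \frac{(p\phi_n')^2}{\lambda_n pw}.$$
Thus $|E_n'| \lesssim E_n$. Integration by parts gives $\int p (\phi_n')^2 dx \leq \lambda_n$, so $1 \leq \int E_n w\,dx \leq 2$. It follows that $E_n \sim 1$ on $[a,b]$, whence $B<\infty$. Peaks are critical points, as in the proof of Lemma \ref{lem:sturm}. At a critical point, $\phi_n^2 = E_n \gtrsim 1$ for $n \geq 2$, and $\phi_1$ has no double root. Hence $h>0$. By Sturm's comparison theorem, the length of the longest nodal domain of $\phi_n$ tends to $0$. Since $E_n \geq h^2$ at every peak, we get $E_n \geq (1-o(1))h^2$ uniformly on $[a,b]$, and so $h^2 \int w\,dx \leq 2$.

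It remains to treat $\gamma$. The two plane vectors $(\phi_j, p\phi_j'/\sqrt{\lambda_n})$, $j = n,n+1$, have length $\gtrsim 1$. The boundary conditions make them collinear at $a$ and at $b$. As $\phi_{n+1}$ has one more root than $\phi_n$, they point the same way at one endpoint and opposite ways at the other. They are therefore orthogonal at some $x$, where their determinant yields
$$ \sqrt{\lambda_n} \lesssim \left| p (\phi_n' \phi_{n+1} - \phi_n \phi_{n+1}')(x) \right| = (\lambda_{n+1} - \lambda_n) \left| \int_a^x \phi_n \phi_{n+1} w\,dt \right| \leq \lambda_{n+1} - \lambda_n.$$
Together with $\lambda_2 > \lambda_1 \geq 0$, this implies $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Normalize $\|f\| = 1$ and put $\rho = \|f'\|$. Note that $\|f\|_\infty^2 \geq 1/\int w\,dx \geq h^2/2$. If $\min |f| \geq \|f\|_{\infty}/2$, then $f\phi_1$ does not change sign, and
$$ |\hat f_1| \geq \frac{\|f\|_\infty}{2} \int_a^b |\phi_1| w\,dx \geq \frac{\|f\|_\infty}{2B} \geq \frac{h}{4B} \geq g(\kappa).$$
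Otherwise, with implicit constants depending only on $a,b,p,q,w$,
$$ 1 \lesssim \|f\|_\infty^2 \leq \frac43 \left( \max f^2 - \min f^2 \right) \leq \frac83 \int_a^b |ff'|\,dx \lesssim \rho.$$
For $\varepsilon>0$, let $\psi(x) = f(x) \min\{1, (x-a)/\varepsilon, (b-x)/\varepsilon\}$. Then $\psi \in H_0^1(a,b)$ and
$$ \|f - \psi\|^2 \lesssim \varepsilon \|f\|_\infty^2 \lesssim \varepsilon \rho, \qquad \sum_n \lambda_n \hat\psi_n^2 = \int_a^b \left( p (\psi')^2 + q\psi^2 \right) dx \lesssim \rho^2 + \varepsilon^{-2}.$$
We take $\varepsilon$ to be a small multiple of $1/\rho$, and then $\kappa = c\rho$ with $c$ large, so that
$$ \|f - \psi\|^2 + \kappa^{-2} \sum_n \lambda_n \hat\psi_n^2 \leq \frac14.$$
The same inequality holds with $u = T_{\kappa^2} f$ in place of $\psi$, because $t = \hat u_n$ minimizes $(\hat f_n - t)^2 + \kappa^{-2}\lambda_n t^2$ for each $n$. Consequently $\|u\| \geq 1/2$ and $N(u) \leq \kappa^2$. By Lemma \ref{lem:sturm}, $u$ has at most $d-1$ sign changes, and \eqref{eq:main} gives
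\[ m(f) \geq m(u) \geq \tfrac14\, 2^{-\kappa^2/\delta} \geq g(\kappa). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem 1]
Again let $\|f\| = 1$ and $\rho = \|f'\|$. Since $\sin(nx) = \sqrt{\pi/2}\,\phi_n$, Theorem 2 gives the lower bound $\frac14 e^{-C\rho^2}$ with a universal $C$. If $\rho \geq 1/20$, this is at least $e^{-\kappa^2}$ for $\kappa = c\rho$ and a large universal $c \geq 20e$. In that case $\log \kappa \geq 1$, so $e^{-\kappa^2} \geq \kappa^{-\kappa^2 \log \kappa}$.

If $\rho < 1/20$, let $\mu$ be the mean value of $f$. The Poincar\'e inequality gives $\|f - \mu\| \leq \rho$, hence $\pi \mu^2 \geq 1-\rho^2$ and
$$ |\langle f, \sin x \rangle| \geq 2|\mu| - \rho \sqrt{\pi/2} \geq 2 \sqrt{(1-\rho^2)/\pi} - \rho\sqrt{\pi/2} > 1.$$
This suffices, because $e^{-\kappa^2}$ and $\kappa^{-\kappa^2 \log \kappa} = e^{-(\kappa \log \kappa)^2}$ never exceed $1$.
\end{proof}

\end{document}
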